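\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
{\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
{\end{genericthm*}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\fR}{\mathcal{R}}
\newcommand{\AR}{\mathcal{AR}}
\newcommand{\vfi}{\varphi}
\newcommand{\sse}{\subseteq}
\newcommand{\lefin}{\le_{\mathrm{fin}}}
\newcommand{\rstr}[2]{#1\upharpoonright #2}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\graph}{graph}

\begin{document}

\title[Hyperfiniteness on topological Ramsey spaces]{A Short Proof of Hyperfiniteness on Topological Ramsey Spaces}
\author{Claude}
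\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E15, Secondary 05D10}

\begin{abstract}
Bursics and Vidny\'anszky showed that every countable Borel equivalence relation on a topological Ramsey space is hyperfinite on a set of the form $[A]$. We give a shorter proof. The witnessing finite equivalence relations are built during the fusion that produces $A$, by gluing classes in pairs, so no separated covers or distance estimates are needed.
\end{abstract}

\maketitle

\section{Introduction}

An equivalence relation on a Polish space $X$ is a \emph{countable Borel equivalence relation (CBER)} if it is a Borel subset of $X^2$ and each of its classes is countable. It is \emph{hyperfinite} if it is the union of an increasing sequence of Borel equivalence relations with finite classes. For CBERs this is equivalent to Borel reducibility to eventual equality on $2^\N$ \cite[Theorems 5.1 and 7.1]{DJK}.

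Not all CBERs are hyperfinite, but for several notions of largeness each of them becomes hyperfinite on a large set. For Baire category this is due to Sullivan--Weiss--Wright \cite{SWW} and Hjorth--Kechris \cite{HK}. For the Ellentuck space $[\N]^\N$ it goes back to Soare \cite{Soare} and Mathias \cite{Mathias} (see \cite{KSZ}), and on the Carlson--Simpson space Panagiotopoulos--Wang \cite{PW} obtained even smoothness. Bursics and Vidny\'anszky then treated all topological Ramsey spaces in the sense of Todor\v{c}evi\'c \cite{Tod}.

\begin{theorem}[{\cite[Theorem 1.2]{BV}}]\label{t:main}
For every CBER $E$ on a topological Ramsey space $\fR$ there is an $A\in\fR$ for which $\rstr{E}{[A]}$ is hyperfinite.
\end{theorem}

Their proof, the only one we know of, has two parts. First, $E$ is exhausted by bounded degree graphs $G_n$, and a fusion produces sets $B_n$ that are $f(n)$-separated in $G_n$, for a fast growing $f$, and cover each point of $[A]$ infinitely often. Second, a separate theorem \cite[Theorem 1.4]{BV}, related to a construction of Marks--Unger \cite{MU}, derives hyperfiniteness from such a cover by an inductive analysis of paths and diameters.

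We bypass these covers. Call an equivalence relation \emph{bounded} if there is a finite bound on the sizes of its classes. Our tool is the following observation.

\begin{lemma}\label{l:glue}
Let $F$ be a bounded Borel equivalence relation on a Polish space $X$, and let $\vfi$ be a Borel involution of $X$. For $P\sse X$, let $F_P$ be the equivalence relation generated by $F$ and the pairs $(x,\vfi(x))$ with $x\in P$. Then $X$ can be partitioned into finitely many Borel sets $P$ for each of which $F_P$ is Borel and bounded.
\end{lemma}

Write $E$ as the union of the graphs of involutions $\vfi_k$. When the fusion reaches an approximation $a$ of length $k$, we shrink so that all points extending $a$ lie in one piece $P$, and glue each such point $x$ to $\vfi_k(x)$. Every point has an approximation of every length, so every point of $[A]$ gets glued to its whole $E$-class. Thus the graphs $G_n$, their metrics, the function $f$ and the covering theorem all disappear, as does the need to catch a point infinitely often.

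The idea of applying the Ramsey property to Borel colorings of bounded degree graphs along a fusion is taken from \cite{BV}. Enlarging finite subrelations step by step is the method of Segal's proof of generic hyperfiniteness \cite[Section 12]{KM}, and coloring an intersection graph to obtain disjoint finite sets is a standard device \cite[Section 7]{KM}. Lemma \ref{l:glue} is a version of these with finitely many colors. What we add is the way it is combined with the fusion.

\subsection*{Roadmap}
Section \ref{s:prel} states the classical results that we use, all of which are also used in \cite{BV}. Section \ref{s:main} proves Lemma \ref{l:glue} and Theorem \ref{t:main}, and notes that the lemma gives generic hyperfiniteness as well. Section \ref{s:problems} recalls a question that the method leaves open.

\section{Preliminaries}\label{s:prel}

\subsection{Borel equivalence relations and graphs}
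Besides the fact that injective Borel images of Borel sets are Borel \cite[15.2]{Kec}, we need two results.

\begin{theorem}[Feldman--Moore \cite{FM}, see {\cite[Theorem 1.3]{KM}}]\label{t:FM}
If $E$ is a CBER on a Polish space $X$, then $E=\bigcup_{k\in\N}\graph(\vfi_k)$ for some Borel involutions $\vfi_k$ of $X$.
\end{theorem}

\begin{theorem}[Kechris--Solecki--Todor\v{c}evi\'c {\cite[Proposition 4.6]{KST}}]\label{t:KST}
A loopless Borel graph on a Polish space with all degrees at most $d\in\N$ has a proper Borel coloring with $d+1$ colors.
\end{theorem}

\subsection{Topological Ramsey spaces}
As in \cite{BV}, a \emph{topological Ramsey space} is a triple $(\fR,\le,r)$ that satisfies the axioms A.1--A.4 of \cite[Section 5.1]{Tod} (also listed in \cite[Section 2.1]{UY}) and is closed in the sense below. Here $\le$ is a quasi-order on the nonempty set $\fR$, and $r_n(A)$ is the $n$th approximation of $A\in\fR$. The set $\AR$ of all approximations is countable, and $A\mapsto(r_n(A))_n$ identifies $\fR$ with a closed subset of $\AR^\N$. Topological notions refer to this Polish topology. We write
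\[
[A]=\{x\in\fR: x\le A\},\qquad [a,A]=\{x\in[A]:\exists k\ r_k(x)=a\},
\]
and $[n,A]=[r_n(A),A]$.

By A.1, an approximation $a=r_k(x)$ determines its \emph{length} $|a|=k$ and all $r_j(x)$ with $j<k$. By A.2, there is a quasi-order $\lefin$ on $\AR$ such that each set $\{a:a\lefin b\}$ is finite and
\[
x\le A\iff\forall k\ \exists n\ \ r_k(x)\lefin r_n(A).
\]
In particular, $[A]$ is closed. The least $n$ with $a\lefin r_n(A)$, if there is one, is denoted by $\depth_A(a)$. The following facts are immediate.
\begin{enumerate}
\item[(D1)] If $x\le A$, then every $r_k(x)$ has finite depth in $A$.
\item[(D2)] The set $\{a:\depth_A(a)=n\}$ is finite and depends only on $r_n(A)$.
\end{enumerate}

A \emph{fusion sequence} is a sequence $(A_n)_{n\in\N}$ with $A_{n+1}\in[n,A_n]$ for all $n$. Since $\fR$ is closed, it has a \emph{limit} $A\in\fR$, determined by $r_n(A)=r_n(A_n)$. Every approximation of $A$ is an approximation of all but finitely many $A_m$, so A.2 gives $A\le A_n$ for all $n$.

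Finally, we use the Abstract Ellentuck Theorem \cite[Theorem 5.4]{Tod} in the following standard form.

\begin{theorem}\label{t:AE}
If $\fR$ is partitioned into finitely many Borel sets and $\depth_B(a)=n$, then there is a $B'\in[n,B]$ such that $[a,B']$ is contained in one of the pieces.
\end{theorem}

(The cited theorem gives, for a Borel set $P$, some $C\in[a,B]$ with $[a,C]$ contained in or disjoint from $P$. Axiom A.3 then gives $B'\in[n,B]$ with $\emptyset\ne[a,B']\sse[a,C]$. Repeat this for each piece.)

\section{Hyperfiniteness on large sets}\label{s:main}

\subsection{Gluing classes}
We begin with the lemma, which involves no Ramsey theory.

\begin{proof}[Proof of Lemma \ref{l:glue}]
Suppose that all $F$-classes have at most $m$ elements, and put
\[
S(x)=[x]_F\cup[\vfi(x)]_F .
\]
Join distinct $x$ and $y$ by an edge if $S(x)$ meets $S(y)$. As $S(x)$ is a union of $F$-classes, this happens exactly when $y\in S(x)$ or $\vfi(y)\in S(x)$. So the graph is Borel and has degrees at most $4m$. Partition $X$ into the finitely many color classes given by Theorem \ref{t:KST}.

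If $P$ is a color class, the sets $S(x)$ with $x\in P$ are pairwise disjoint. Hence the $F_P$-classes are these sets together with the $F$-classes outside them, and they have at most $2m$ elements. Moreover, $F_P$ is the union of $F$ and the projection to the last two coordinates of the Borel set $\{(x,u,v):x\in P,\ u,v\in S(x)\}$. This projection is injective by disjointness, so $F_P$ is Borel.
\end{proof}

\subsection{The fusion}
We can now prove the main result.

\begin{namedthm*}{Theorem \ref{t:main}}
For every CBER $E$ on a topological Ramsey space $\fR$ there is an $A\in\fR$ for which $\rstr{E}{[A]}$ is hyperfinite.
\end{namedthm*}

\begin{proof}
Fix involutions $\vfi_k$ as in Theorem \ref{t:FM}. We construct a fusion sequence $(A_n)_{n\in\N}$ and bounded Borel equivalence relations $F_0\sse F_1\sse\dots\sse E$ on $\fR$ such that
\begin{equation}\tag{$*$}\label{e:star}
\depth_{A_n}(a)=n\ \text{ and }\ x\in[a,A_{n+1}]\quad\Longrightarrow\quad (x,\vfi_{|a|}(x))\in F_{n+1}.
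\end{equation}

Let $A_0$ be arbitrary and let $F_0$ be equality. Given $A_n$ and $F_n$, start with $(B,F)=(A_n,F_n)$ and go through the finitely many $a$ of depth $n$ in $A_n$. Throughout we keep $B\in[n,A_n]$, so $\depth_B(a)=n$ by (D2). At the turn of $a$, take the partition that Lemma \ref{l:glue} gives for $F$ and $\vfi_{|a|}$. By Theorem \ref{t:AE} there are $B'\in[n,B]$ and a piece $P$ with $[a,B']\sse P$. Replace $(B,F)$ by $(B',F_P)$. Then $F$ is still Borel, bounded and contained in $E$, and now it relates each $x\in[a,B]$ to $\vfi_{|a|}(x)$. Later turns only shrink $[a,B]$ and enlarge $F$, so the final pair $(A_{n+1},F_{n+1})$ satisfies \eqref{e:star}.

Let $A$ be the limit of $(A_n)$, and suppose that $x\in[A]$ and $(x,y)\in E$. Choose $k$ with $y=\vfi_k(x)$, and put $a=r_k(x)$ and $n=\depth_A(a)$, which is finite by (D1). We have $\depth_{A_n}(a)=n$ by (D2), and $x\in[a,A_{n+1}]$ because $x\le A\le A_{n+1}$. So $(x,y)\in F_{n+1}$ by \eqref{e:star}. Therefore $\rstr{E}{[A]}=\bigcup_n(\rstr{F_n}{[A]})$ is hyperfinite.
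\end{proof}

\begin{remark}
Since $A_0$ was arbitrary, $A$ can be found below any given element of $\fR$. Also, $y$ was not required to lie in $[A]$, so the same $F_n$ witness hyperfiniteness on the $E$-saturation of $[A]$.
\end{remark}

\subsection{Generic hyperfiniteness}
The covers of \cite{BV} are also used there to reprove the theorem of \cite{SWW,HK}. Lemma \ref{l:glue} serves this purpose too.

\begin{theorem}
Every CBER $E$ on a Polish space $X$ is hyperfinite on some comeager $E$-invariant Borel set.
\end{theorem}

\begin{proof}
Fix $\vfi_k$ as in Theorem \ref{t:FM}, and let $(U_n,k_n)_{n\in\N}$ list all pairs of a nonempty basic open set and a natural number. Let $F_0$ be equality, and let $F_{n+1}=(F_n)_P$, where $P$ is a piece of the partition for $F_n$ and $\vfi_{k_n}$ that is nonmeager in $U_n$. Put $F=\bigcup_nF_n$. Each Borel set $\{x:(x,\vfi_k(x))\in F\}$ is nonmeager in every nonempty open set, hence comeager. The intersection of these sets is $\{x:[x]_F=[x]_E\}$. It is $E$-invariant, and on it $E$ agrees with the hyperfinite relation $F$.
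\end{proof}

\section{Open problems}\label{s:problems}

The relations $F_n$ in the proof of Theorem \ref{t:main} are chosen together with $A$, and different fusions may produce incompatible sequences. So the argument does not settle the following question.

\begin{problem}[{\cite[Problem 5.1]{BV}}]
Is every CBER on $[\N]^\N$ hyperfinite on some Borel set whose complement is Ramsey null?
\end{problem}

\end{document}
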